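\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A codimension seven theorem for frame bundles]{A codimension seven theorem for limits of orthonormal frame bundles under bounded Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be the Gromov-Hausdorff limit of the orthonormal frame bundles of non-collapsed $n$-manifolds with bounded Ricci curvature. Si and Xu proved that the singular set of $Y$ has codimension at least $4$. We prove the optimal bound $7$, with a uniform Minkowski estimate. The singular set is exactly the set where $Y$ fails to be a topological manifold, and it is a Lipschitz manifold away from a closed set of codimension at least $8$. For every $n\ge4$ we also construct a sequence whose frame bundles carry no invariant submersion metrics that are non-collapsed and have a uniform lower Ricci curvature bound.
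\end{abstract}
\maketitle

\section{Introduction}
Let $(X,d_X)$ be the Gromov-Hausdorff limit of closed connected $n$-manifolds $(M_i,g_i)$ with
\begin{equation}\label{eq-class}
|\Ric_{g_i}|\le n-1,\qquad \Vol(M_i,g_i)\ge v>0,\qquad \diam(M_i,g_i)\le D .
\end{equation}
By Anderson \cite{An1} and Cheeger-Colding \cite{CC}, its regular set $R_X$ is an open $C^{1,\alpha}$-Riemannian manifold. The singular set $S_X$ has codimension at least $4$ by Cheeger-Naber \cite{ChN}, and it is rectifiable with finite $(n-4)$-dimensional measure by Jiang-Naber \cite{JN}. Since $S_X$ is empty for $n\le3$, we assume $n\ge4$.

Under a sectional curvature bound, passing to the orthonormal frame bundles $FM_i$ removes the singularities of the limit \cite{Fu,CFG}. Under weaker bounds this fails, because short loops can have large holonomy and the fibers then shrink. Sol\'orzano \cite{So} studied this effect for vector bundles, and Qian-Tuschmann \cite{QT} used it to produce non-manifold limits of frame bundles under a lower sectional curvature bound. For the class \eqref{eq-class}, Si-Xu \cite[Theorem 1.1]{SX} showed that the singular set of the limit $Y$ of $FM_i$ lies over $S_X$, contains every point with infinite isotropy group, and has codimension at least $4$. Here we identify this set and find the optimal bound on its dimension.

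We use the metrics of \cite{SX}. Fix $0<\alpha<1$ and let $r_i\le1$ be the $C^{1,\alpha}$-harmonic radius function of $g_i$. We call metrics $g_i'$ on $M_i$ an \emph{$\epsilon$-smoothing} of $(g_i)$ if
\begin{equation}\label{eq-smooth}
e^{-\epsilon}g_i\le g_i'\le e^{\epsilon}g_i,\quad |\nabla-\nabla'|\le\Lambda r_i^{-1},\quad |(\nabla')^j\Rm'|\le\Lambda_jr_i^{-2-j}\quad(j\ge0),
\end{equation}
where $\nabla',\Rm'$ belong to $g_i'$ and $\Lambda,\Lambda_j$ are independent of $i$. These exist for every $\epsilon>0$ by \cite[Proposition 2.5]{SX}. Let either $g_i'=g_i$ (the \emph{canonical case}) or $g_i'$ be an $\epsilon$-smoothing (the \emph{smoothed case}). Identify $FM_i$ with the bundle $\pi_i:FM_i\to M_i$ of $g_i'$-orthonormal frames and put
$$\tilde g_i=\pi_i^*g_i+b(\omega_i,\omega_i),$$
where $\omega_i$ is the connection form of $\nabla'$ and $b(A,B)=-\tr AB$. Let $k=n(n-1)/2$ and $N=n+k$. A point of $Y$ is \emph{regular} if the blow-ups of $Y$ there converge to $\R^N$. The other points form the singular set $S_Y$.

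\begin{theorem}\label{thm-main}
There are $\epsilon_0,C_0>0$, depending only on $n,v,D$, with the following property. Let $(M_i,g_i)\to X$ satisfy \eqref{eq-class}, and let $\tilde g_i$ be canonical, or smoothed with $\epsilon\le\epsilon_0$. Then a subsequence converges equivariantly,
$$\begin{CD}
(FM_i,\tilde g_i,O(n))@>{eqGH}>>(Y,d_Y,O(n))\\
@VV\pi_iV @VV\pi V\\
(M_i,g_i)@>{GH}>>(X,d_X)=Y/O(n),
\end{CD}$$
and the following hold, where $y\in Y$, $x=\pi(y)$ and $O(n)_y$ is the isotropy group.
\begin{enumerate}
\item The orbit map $O(n)_y\backslash(O(n),b)\to\pi^{-1}(x)$ is $1$-Lipschitz and has a Lipschitz inverse.
\item The following are equivalent:
\begin{enumerate}
\item $x\in S_X$;
\item $O(n)_y$ is non-trivial;
\item the Lie algebra of $O(n)_y$ contains a copy of $\mathfrak{su}(2)$;
\item $y\in S_Y$;
\item no open neighborhood of $y$ is a topological manifold.
\end{enumerate}
\item For $0<s\le1$, the closed set $S_Y=\pi^{-1}(S_X)$ is covered by $C_0s^{-(N-7)}$ balls of radius $s$. In particular it has codimension at least $7$, and $\mathcal H^{N-7}(S_Y)\le C(n,v,D)$.
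\item The set $S_Y'=\{y:\dim O(n)_y\ge4\}$ is closed and is covered by $C_0s^{-(N-8)}$ balls of radius $s$. Every $y\in S_Y\setminus S_Y'$ has a neighborhood in $S_Y$ that is bi-Lipschitz to an open subset of $\R^{N-7}$, and the identity component of $O(n)_y$ is conjugate to the standard $SU(2)\subset O(4)\subset O(n)$.
\item In the smoothed case, $|\Ric_{\tilde g_i}|\le C(r_i\circ\pi_i)^{-4}$ with $C$ independent of $i$, and $Y\setminus S_Y$ is a $C^{1,\alpha}$-Riemannian manifold.
\end{enumerate}
\end{theorem}

\begin{remark}
~
\begin{enumerate}
\item The convergence, the $1$-Lipschitz bound in (1), the implications (b)$\Rightarrow$(a) and (c)$\Rightarrow$(d)$\Rightarrow$(a), and the computation behind (5) are due to Si-Xu \cite{SX}. Their Example 6.1 exhibits the isotropy group $SU(2)$ for the Eguchi-Hanson space.
\item By (2), $Y$ is a topological manifold if and only if $S_X=\emptyset$. Thus the topology of $Y$ detects every metric singularity of $X$.
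\item We do not know whether the number $8$ in (4) is optimal in the canonical case.
\end{enumerate}
\end{remark}

The number $7$ cannot be raised in Theorem \ref{thm-main}. If one is free to choose the smoothing, then $S_Y$ can be made as small in dimension as $S_X$, which is the least possible since $\pi$ is $1$-Lipschitz.

\begin{theorem}\label{thm-sharp}
Let $n\ge4$.
\begin{enumerate}
\item There is a Ricci-flat sequence satisfying \eqref{eq-class} for which, with $g_i'=g_i$, the set $S_Y$ is a non-empty Lipschitz manifold of dimension $N-7$.
\item Every sequence satisfying \eqref{eq-class} has, for every $0<\epsilon\le\epsilon_0$, an $\epsilon$-smoothing such that $O(n)_y\supset SO(n)$ for all $y\in S_Y$. Then $\mathcal H^{n-4}(S_Y)\le C(n,v,D)$, so $S_Y$ has codimension at least $4+n(n-1)/2$.
\end{enumerate}
\end{theorem}

The bound in Theorem \ref{thm-main} (5) degenerates near $S_X$. One would like to find other metrics on $FM_i$ that are non-collapsed and have uniformly bounded Ricci curvature. This is impossible, even if only a lower bound is required and both the connection and the fiber metrics are arbitrary.

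\begin{theorem}\label{thm-nogo}
For every $n\ge4$ there is a sequence $(M_i,g_i)$ satisfying \eqref{eq-class} for some $v,D$ with the following property. Let $\hat g_i$ be any $O(n)$-invariant metrics on $FM_i$ for which $\pi_i$ is a Riemannian submersion onto $(M_i,g_i)$. If $\Ric_{\hat g_i}\ge-K$ with $K$ independent of $i$, then $\sup_{u\in FM_i}\Vol_{\hat g_i}B_1(u)\to0$.
\end{theorem}

We outline the proof of Theorem \ref{thm-main}. Every singular point of $X$ carries a non-flat Ricci-flat bubble. Its holonomy group is non-abelian, remains so under a small bi-Lipschitz change of the metric, and lies in an isotropy group of $Y$. So each singular fiber loses at least three dimensions. If it loses exactly three, a Lipschitz slice theorem gives $n-4$ uniformly Lipschitz vector fields on a local cover of $M_i$, and their flows sweep out the singular set. Finally, $7$ is odd, while fixed sets of tori in manifolds have even codimension. This leads to (e).

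Section \ref{sct-2} collects preliminaries, and Section \ref{sct-3} constructs the slices. Sections \ref{sct-4} and \ref{sct-5} treat the isotropy groups and the flows. Theorem \ref{thm-main} is proved in Section \ref{sct-6}, and Theorems \ref{thm-sharp} and \ref{thm-nogo} in Section \ref{sct-7}.

\section{Preliminaries}\label{sct-2}
The letters $c,C$ denote positive constants independent of $i$.

\subsection{Non-collapsed limits with bounded Ricci curvature}
We define $r_i(p)$ as the largest $r\le1$ such that $B_r(p)$ has harmonic coordinates in which $\frac12\delta\le g_i\le2\delta$ and $r|\partial g_i|+r^{1+\alpha}[\partial g_i]_\alpha\le1$. It is $1$-Lipschitz, so we may assume that $r_i$ converges to a function $r_\infty$ on $X$. By Bishop-Gromov, $\Vol B_s(p)\ge\nu s^n$ for $s\le1$, where $\nu=\nu(n,v,D)$. We use the following facts. They apply to tangent cones of $X$ as well, since these are limits of rescalings of the $M_i$.
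\begin{enumerate}
\item[(F1)] \cite{Co,CC} Volume converges to $\mathcal H^n$, tangent cones are metric cones, and regular points are dense and have volume density $1$. This needs only non-collapsing and a lower Ricci bound.
\item[(F2)] \cite{An1,CC} There is $\eta=\eta(n)>0$ such that $r_i(p)\ge\eta s$ whenever $s\le\eta$ and $B_s(p)$ has at least $1-\eta$ times the Euclidean volume. Hence $S_X=\{r_\infty=0\}$, points of density greater than $1-\eta$ are regular, and limits of singular points are singular. On $R_X$ the metrics converge in $C^{1,\alpha}$.
\item[(F3)] \cite{ChN,JN} The singular set has Hausdorff dimension at most $n-4$, and its part in a unit ball is covered by $C(n,\nu)s^{4-n}$ balls of radius $s\le1$. Every ball of radius $s\le1$ contains a point with $r_\infty\ge c(n,\nu)s$.
\item[(F4)] \cite[Theorem 1.20]{CoN} The regular set is connected, and its length metric is the restricted metric.
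\end{enumerate}
These facts and the arguments of Sections \ref{sct-2}--\ref{sct-5} are local. They hold in the interior of a limit of relatively compact balls in incomplete manifolds. We use this once, in Section \ref{sct-6}.

By a \emph{bubble} we mean a complete, non-flat, Ricci-flat $n$-manifold of bounded curvature in which every $R$-ball has volume at least $\nu R^n$.

\begin{lemma}\label{lem-bubble}
Let $p_i\in M_i$ and $s_i\le1$ satisfy $r_i(p_i)/s_i\to0$. Then there are $q_i$ with $d(p_i,q_i)/s_i\to0$ and $t_i=r_i(q_i)\le r_i(p_i)$ such that $(M_i,t_i^{-2}g_i,q_i)$ subconverges in $C^1$ to a bubble.
\end{lemma}
\begin{proof}
Put $\rho_i=(r_i(p_i)s_i)^{1/2}$, and let $q_i$ maximize $(\rho_i-d(p_i,q))/r_i(q)$. The maximum $\lambda_i$ is at least $\rho_i/r_i(p_i)\to\infty$. So $t_i\le r_i(p_i)$, and $r_i\ge t_i/2$ on $B_{\lambda_it_i/2}(q_i)$. The rescaled manifolds therefore subconverge to a complete Ricci-flat manifold with bounded curvature and the required volume growth. If it were flat it would be $\R^n$, and (F2) would give $r_i(q_i)/t_i\to\infty$.
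\end{proof}

\subsection{The limit of the frame bundles}
Write $G=O(n)$, acting on the right. Since $G$ and possibly $FM_i$ are disconnected, we truncate their distances at $3D+\diam(SO(n),b)$. This does not change distances within a component. We have $d(ua,ua')\le d_b(a,a')$ and $d(\pi_iu,\pi_iu')=d(u,u'G)$. By Gromov's precompactness theorem and Arzel\`a-Ascoli, a subsequence converges to a compact space $Y$ with an isometric $G$-action that has the same two properties. In particular $X=Y/G$.

\begin{lemma}[cf. {\cite[Sections 4, 5]{SX}}]\label{lem-regular}
The set $\pi^{-1}(R_X)$ is an $N$-manifold consisting of regular points, and in the smoothed case it is a $C^{1,\alpha}$-Riemannian manifold and $|\Ric_{\tilde g_i}|\le Cr_i^{-4}$. If $z\in Y$, $r=r_\infty(\pi z)>0$ and $d_Y(z,za)<\ell\le cr$, then
\begin{equation}\label{eq-hol}
d_b(a,e)\le\ell+C(\ell/r)^{1+\alpha}.
\end{equation}
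In particular $G$ acts freely on $\pi^{-1}(R_X)$.
\end{lemma}
\begin{proof}
Around $p\in M_i$ there is a chart of size $cr_i(p)$ in which, after rescaling, $g_i'$ is bounded in $C^{1,\alpha}$ and $g_i$ in $C^1$. In the smoothed case this follows from \eqref{eq-smooth} and the injectivity radius estimate of \cite{CGT}, and all derivatives of $g_i'$ are then bounded. So over $R_X$ the metrics $\tilde g_i$ subconverge locally in $C^0$ to a continuous Riemannian metric, all of whose points are regular.

By O'Neill's formulas \cite[Section 4]{SX}, $\Ric_{\tilde g_i}$ is a sum of $\Ric_{g_i}$, $\Ric_b$ and contractions of $\Rm'\otimes\Rm'$, $\nabla'\Rm'$ and $(\nabla-\nabla')\otimes\Rm'$. In the smoothed case this gives the Ricci bound, and (F2) in dimension $N$ gives the $C^{1,\alpha}$-regularity.

After a quadratic change of coordinates, the Christoffel symbols of $g_i'$ vanish at $p$, so they are bounded by $Cr_i(p)^{-1-\alpha}d(p,\cdot)^\alpha$. Hence a loop at $p$ of length at most $\ell\le cr_i(p)$ has holonomy within $C(\ell/r_i(p))^{1+\alpha}$ of $e$. A curve of length at most $\ell$ from $u\in\pi_i^{-1}(p)$ to $ua$ is the horizontal lift of such a loop, multiplied by a curve in $G$ of length at most $\ell$. Letting $i\to\infty$ gives \eqref{eq-hol}.
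\end{proof}

\section{Lipschitz slices}\label{sct-3}
Fix $y\in Y$ and let $x=\pi(y)$, $H=G_y$ and $m=\dim H$. Give $H\backslash G$ the quotient metric of $b$, and let $o$ be the coset $H$.

\begin{lemma}\label{lem-orbit}
The bijection $H\backslash G\to yG$ is $1$-Lipschitz and has a Lipschitz inverse. For $s\le1$, the orbit $yG$ is covered by $C(n)s^{m-k}$ balls of radius $s$.
\end{lemma}
\begin{proof}
The map is $1$-Lipschitz by Section \ref{sct-2}. Choose $\rho>0$ such that $\exp A\notin H$ for $A\in\mathfrak h^\perp$ with $0<|A|\le2\rho$. Let $\mu>0$ be the minimum of $d_Y(y,y\exp A)$ over those $A$ with $\rho\le|A|\le2\rho$. If $0<|A|\le\rho$, choose an integer $j$ with $\rho\le j|A|\le2\rho$. Then
$$\mu\le d_Y(y,y\exp jA)\le j\,d_Y(y,y\exp A),$$
so $d_Y(y,y\exp A)\ge\mu|A|/2\rho$. By homogeneity and compactness, the inverse is Lipschitz.

The $s$-neighborhood of $H$ in $G$ contains the exponential image of the $s$-neighborhood of $\mathfrak h$, so it has volume at least $c(n)s^{k-m}$. This bounds the number of disjoint $s$-balls in $H\backslash G$, and gives the covering.
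\end{proof}

The next lemma is the Mostow-Palais construction of a slice (see \cite{Br}), carried out along the sequence with control of Lipschitz constants. Topological slices for convergent sequences were used by Harvey \cite{Ha}.

\begin{lemma}\label{lem-slice}
Let $x_i\to x$. There are $\rho,L>0$ and, for large $i$, smooth equivariant $L$-Lipschitz maps $f_i:\pi_i^{-1}(B_\rho(x_i))\to H\backslash G$ that converge to an equivariant map $f:U=\pi^{-1}(B_\rho(x))\to H\backslash G$ with $f(y)=o$. If $z,z'\in U$ and $G_{z'}$ is conjugate to $H$, then
\begin{equation}\label{eq-product}
d_Y(z,z')\le(1+L)\,d_X(\pi z,\pi z')+d(f(z),f(z')).
\end{equation}
\end{lemma}
\begin{proof}
Choose an orthogonal right representation of $G$ and a vector $w$ with stabilizer $H$, and identify $H\backslash G$ with $wG$. Realize the convergence $FM_i\to Y$ inside one metric space. The map $ya\mapsto wa$ is Lipschitz by Lemma \ref{lem-orbit}, so it extends to a Lipschitz map $F$ on that space. On $FM_i$, replace $F$ by a smooth map within $1/i$ of it, keeping a uniform Lipschitz bound. Then replace $F$ by its average $z\mapsto\int_GF(za)a^{-1}\,da$.

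The resulting maps are equivariant and uniformly Lipschitz. They converge to a map on $Y$ that still sends $ya$ to $wa$. For small $\rho$ and large $i$, their values over $B_\rho(x_i)$ lie in a thin tubular neighborhood of $wG$. Composing with the nearest point projection gives $f_i$ and $f$.

If $G_{z'}$ is conjugate to $H$, then $f$ is injective on $z'G$, and its inverse there is a $1$-Lipschitz orbit map. Choose $z''\in z'G$ with $d_Y(z,z'')=d_X(\pi z,\pi z')$. Then $d_Y(z'',z')\le d(f(z''),f(z'))\le L\,d_Y(z,z'')+d(f(z),f(z'))$, which gives \eqref{eq-product}.
\end{proof}

We call $Q=f^{-1}(o)$ the \emph{slice} at $y$. Every orbit in $U$ meets $Q$ in one $H$-orbit, and $G_z\subset H$ for $z\in Q$. In particular $\dim G_z$ is upper semicontinuous on $Y$. A local section of $G\to H\backslash G$ identifies a neighborhood of $Q$ in $U$ with $Q\times\R^{k-m}$.

\section{The isotropy groups over the singular set}\label{sct-4}
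In the smoothed case $\nabla'$ need not be close to $\nabla$ at the scale of a bubble. We therefore need a statement that uses only the closeness of the metrics.

\begin{lemma}\label{lem-product}
There is $\epsilon_1=\epsilon_1(n,\nu)>0$ such that, if a complete Riemannian manifold $Z'$ is $e^{\epsilon_1}$-bi-Lipschitz homeomorphic to a bubble, then its universal cover is not a Riemannian product of manifolds of dimension at most $3$.
\end{lemma}
\begin{proof}
Suppose that $Z_j'$ and bubbles $Z_j$ are counterexamples whose bi-Lipschitz constants tend to $1$. The universal cover of a bubble is a bubble. So, after passing to a subsequence, we may assume $Z_j'=W_{j,1}\times\dots\times W_{j,l}$ with $\dim W_{j,\lambda}\le3$. Rescale so that $|\Rm|\le2$ on $Z_j$ and $|\Rm|(p_j)=1$ at some point $p_j$. By \cite{CGT} and the Einstein equation, $(Z_j,p_j)$ subconverges smoothly to a bubble $Z$.

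The $Z_j'$ converge to $Z$ in the pointed Gromov-Hausdorff sense, so $Z$ is a metric product $W_1\times\dots\times W_l$ of limits of the factors. Geodesics of a metric product project to geodesics. Hence the copy of $W_\lambda$ through the base point is a closed convex set in which geodesics extend indefinitely, that is, a totally geodesic submanifold. By Myers-Steenrod the product is Riemannian.

Transfer the retraction $Z_j'\to W_{j,\lambda}\subset Z_j'$ to large domains of $Z$, using the bi-Lipschitz homeomorphism and the smooth convergence. The resulting maps are uniformly Lipschitz and converge locally uniformly to the retraction $Z\to W_\lambda$. They factor by Lipschitz maps through $W_{j,\lambda}$, so their differentials have rank at most $3$ almost everywhere. Minors of the differential are weakly continuous under such convergence, so $\dim W_\lambda\le3$. A Ricci-flat manifold of dimension at most $3$ is flat. Hence $Z$ is flat, a contradiction.
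\end{proof}

\begin{proposition}\label{prop-isotropy}
Let $\epsilon\le\epsilon_1$ and $\pi(y)\in S_X$. Then the Lie algebra of $G_y$ contains $\mathfrak{su}(2)$. If $\dim G_y=3$, then the identity component $G_y^0$ is conjugate to the standard $SU(2)$.
\end{proposition}
\begin{proof}
By (F2) and Lemma \ref{lem-bubble} with $s_i=1$, there are $q_i\to\pi(y)$ and $t_i\to0$ such that $(M_i,t_i^{-2}g_i,q_i)$ subconverges to a bubble $Z$. The manifolds $(M_i,t_i^{-2}g_i',q_i)$ subconverge in $C^1$ to a smooth complete manifold $(Z',q)$ that is $e^\epsilon$-bi-Lipschitz to $Z$. In the canonical case $Z'=Z$.

Choose frames $u_i$ at $q_i$ that converge, after rescaling, to a frame $u$ at $q$. Isotropy groups along an orbit are conjugate, so we may assume $u_i\to y$. Let $a\in G$ be the holonomy of a loop in $Z'$, read in the frame $u$. The corresponding loops in $M_i$ have length $O(t_i)$ and holonomy $a_i\to a$. Their horizontal lifts join $u_i$ to $u_ia_i$, so $ya=y$. Thus $G_y$ contains the holonomy group of $Z'$.

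By Lemma \ref{lem-product}, the universal cover $\tilde Z'$ has an irreducible de Rham factor $W$ of dimension $d\ge4$. The holonomy group of $W$ is compact, connected and irreducible on $\R^d$, so it is not a torus. Hence its Lie algebra contains $\mathfrak{su}(2)$.

If $\dim G_y=3$, this holonomy group is $G_y^0$ and $\tilde Z'=\R^{n-d}\times W$. The $R$-balls of $\tilde Z'$ have volume comparable to $R^n$, because those of $\tilde Z$ do. So $W$ is neither compact nor of exponential growth, and therefore is not a symmetric space. By the Berger-Simons theorem \cite{Si}, $G_y^0$ is transitive on $S^{d-1}$. This forces $d=4$ and $G_y^0\cong SU(2)$ with its standard representation.
\end{proof}

The next statement is a quantitative form of \cite[Claim 5.3]{SX}, with a different proof.

\begin{proposition}\label{prop-packing}
Let $m=\dim G_y>0$. There are $c,C>0$ such that, for all small $\delta$ and all $s\le\delta^\alpha$, the ball $B_{Cs}(y)$ contains at least $c\delta^{-N-\alpha m}$ points that are $\delta s$-separated. In particular no tangent cone at $y$ is $\R^N$.
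\end{proposition}
\begin{proof}
We use the notation of Section \ref{sct-3} and choose three finite sets.
\begin{itemize}
\item By (F3), $B_{2s}(x)$ contains $c\delta^{-n}$ points that are $\delta s$-separated and have $r_\infty\ge cs$. Choose one point $z\in Q$ over each. By \eqref{eq-product}, $d_Y(z,y)\le Cs$.
\item Choose $c\delta^{-(1+\alpha)m}$ elements $h\in H$ that are $C'\delta^{1+\alpha}$-separated, where $C'$ is a large constant.
\item Choose $c\delta^{m-k}$ elements $a\in B_s(e)\subset G$ whose cosets $Ha$ are $L\delta s$-separated.
\end{itemize}
Since $H$ fixes $y$, all points $zha$ lie in $B_{Cs}(y)$. Two of them with different $z$ are $\delta s$-separated because $\pi$ is $1$-Lipschitz. The same holds for different $a$, because $f(zha)=Ha$. Finally $d_Y(zha,zh'a)=d_Y(z,zh'h^{-1})\ge\delta s$ for $h\ne h'$, by \eqref{eq-hol} with $\ell=\delta s\le\delta^{1+\alpha}$.

A fixed ball in $\R^N$ contains only $O(\delta^{-N})$ points that are $\delta/2$-separated. This gives the last assertion.
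\end{proof}

\section{Lipschitz flows and the singular set of the base}\label{sct-5}

\begin{proposition}\label{prop-flow}
There is $\epsilon_2=\epsilon_2(n)>0$ with the following property. Let $\epsilon\le\epsilon_2$ and $x_i\to x\in S_X$. Suppose that $B_\rho(x_i)$ carries vector fields $V_{i,\xi}$, depending linearly on $\xi\in\R^{n-4}$, with
$$|V_{i,\xi}|_{g_i'}=|\xi|,\qquad|\nabla'V_{i,\xi}|_{g_i'}\le L|\xi|.$$
Then a neighborhood of $x$ in $S_X$ is bi-Lipschitz to an open subset of $\R^{n-4}$.
\end{proposition}
\begin{proof}
Choose $\epsilon_2$ with $e^{-4n\epsilon_2}>\max(1-\eta,\frac12)$. An $e^{2\epsilon_2}$-bi-Lipschitz homeomorphism between open sets changes volume densities by a factor of at most $e^{4n\epsilon_2}$. By (F1) and (F2) it preserves both regular and singular points.

\emph{Step 1: the flows.} For small $\xi$, let $\phi_i^\xi$ be the time one map of $V_{i,\xi}$ near $x_i$. It is $e^{\epsilon+L|\xi|}$-Lipschitz for $g_i$, has inverse $\phi_i^{-\xi}$, and moves points by at most $2|\xi|$. Moreover
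\begin{equation}\label{eq-comm}
d(\phi_i^{\xi+\zeta}z,\phi_i^\xi\phi_i^\zeta z)\le C|\xi||\zeta|.
\end{equation}
Indeed, $\beta(t)=\phi_i^{-t\xi}\phi_i^{t(\xi+\zeta)}z$ is an integral curve of the time dependent field $(\phi_i^{-t\xi})_*V_{i,\zeta}$. This field is within $C|\xi||\zeta|$ of $V_{i,\zeta}$, because $|[V_{i,\xi},V_{i,\zeta}]|_{g_i'}\le2L|\xi||\zeta|$. So the curve $t\mapsto\phi_i^{(1-t)\zeta}\beta(t)$, which joins $\phi_i^\zeta z$ to $\phi_i^{-\xi}\phi_i^{\xi+\zeta}z$, has length at most $C|\xi||\zeta|$.

The maps are therefore equicontinuous in $(\xi,z)$. A subsequence converges to maps $\phi^\xi$ near $x$ with the same properties. For small $\xi$ they preserve $S_X$.

\emph{Step 2: tangent cones.} Let $s_j\to0$. Pass to a subsequence such that $(X,s_j^{-1}d_X,x)$ converges to a cone $(\cC,x_*)$ and $\phi^{s_j\xi}\to\psi^\xi$. By \eqref{eq-comm}, $\psi$ is an action of $\R^{n-4}$ by $e^\epsilon$-bi-Lipschitz maps. It preserves $S_\cC$, and $d(q,\psi^\xi q)\le2|\xi|$. We claim that there is a $2$-Lipschitz map
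\begin{equation}\label{eq-u}
u:\cC\to\R^{n-4},\qquad u(x_*)=0,\qquad u(\psi^\xi q)=u(q)+\xi.
\end{equation}

Choose $i=i(j)$ so large that $(M_i,s_j^{-2}g_i,x_i)\to(\cC,x_*)$ and $\phi_i^{s_j\xi}\to\psi^\xi$. Define $\R^{n-4}$-valued $1$-forms by $\langle\theta_j,\xi\rangle=s_j^{-1}g_i'(V_{i,\xi},\cdot)$. In the rescaled metric, $\theta_j$ has operator norm at most $2$ and $|d\theta_j|\le Cs_j$. Also $\theta_j(s_jV_{i,\xi})=\xi$. On a coordinate ball in $R_\cC$, the Poincar\'e homotopy formula gives $\theta_j=du_j+o(1)$ uniformly. The $u_j$ subconverge to a locally $2$-Lipschitz map that satisfies the last identity of \eqref{eq-u} for small $\xi$. These local maps differ by locally constant functions on overlaps.

Continuing them around a loop in $R_\cC$ gives a period, which is homotopy invariant and at most twice the length of the loop. Dilations of $\cC$ preserve $R_\cC$ and make every loop arbitrarily short, so all periods vanish. We obtain a map on $R_\cC$. By (F4) it is $2$-Lipschitz and extends to $\cC$. After subtracting a constant, this proves \eqref{eq-u}.

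It follows that $q\mapsto(u(q),\psi^{-u(q)}q)$ is a bi-Lipschitz homeomorphism from $\cC$ to $\R^{n-4}\times u^{-1}(0)$. It takes $S_\cC$ to a product $\R^{n-4}\times A$ with $x_*\in A$. Since $S_\cC$ is a cone, $A$ is connected. If $A$ had a second point, then $(\xi,q)\mapsto(\xi,d(q,x_*))$ would be a Lipschitz map from $\R^{n-4}\times A$ onto a set with interior in $\R^{n-3}$, contrary to (F3). Hence
$$S_\cC=\{\psi^\xi x_*:\xi\in\R^{n-4}\},\qquad d(x_*,\psi^\xi x_*)\ge|\xi|/2.$$
The sequence $s_j$ was arbitrary, and limits of singular points are singular. Arguing by contradiction, we conclude:
\begin{enumerate}
\item[(i)] $d_X(x,\phi^\zeta x)\ge|\zeta|/3$ for all small $\zeta$;
\item[(ii)] for every $w\in S_X$ close to $x$ there is $\zeta$ with $|\zeta|\le3d_X(w,x)$ and $d_X(w,\phi^\zeta x)\le d_X(w,x)/8$.
\end{enumerate}

\emph{Step 3: the chart.} Let $\Phi(\xi)=\phi^\xi x\in S_X$. By (i) and \eqref{eq-comm},
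$$\left(\tfrac16-C|\xi|\right)|\zeta|\le d_X(\Phi(\xi+\zeta),\Phi(\xi))\le(4+C|\xi|)|\zeta|.$$
So $\Phi$ is bi-Lipschitz on a small closed ball $B$ about $0$. Let $w\in S_X$ be close to $x$, and let $\Phi(\xi)$ be a point of $\Phi(B)$ nearest to $w$, at distance $\ell$. Both $\ell$ and $|\xi|$ are $O(d_X(w,x))$. The point $\phi^{-\xi}w$ is singular and lies within $2\ell$ of $x$. By (ii) there is $\zeta$ with $|\zeta|\le6\ell$ and $d_X(\phi^{-\xi}w,\phi^\zeta x)\le\ell/4$. Then $\xi+\zeta\in B$, and
$$\ell\le d_X(w,\Phi(\xi+\zeta))\le\ell/2+6C|\xi|\ell.$$
Thus $\ell=0$, and $\Phi(B)$ contains a neighborhood of $x$ in $S_X$.
\end{proof}

\section{Proof of the main theorem}\label{sct-6}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\epsilon_0=\min(\epsilon_1,\epsilon_2)$.

(1) This is Lemma \ref{lem-orbit}.

(2) Proposition \ref{prop-isotropy} gives (a)$\Rightarrow$(c). Clearly (c)$\Rightarrow$(b), and Proposition \ref{prop-packing} gives (c)$\Rightarrow$(d). By Lemma \ref{lem-regular}, each of (b), (d), (e) implies (a). The remaining implication is the following claim. Its proof, given below, uses (4).

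\begin{claim}\label{clm-top}
An open subset of $Y$ that is a topological manifold does not meet $S_Y$.
\end{claim}

(3) Let $Y_m=\{y:\dim G_y\ge m\}$ for $m\ge3$. This set is closed by Section \ref{sct-3}. By (F3), $\pi(Y_m)\subset S_X$ is covered by $C(n,v,D)s^{4-n}$ balls of radius $s$ centered in $\pi(Y_m)$. The preimage of each ball is the $s$-neighborhood of an orbit in $Y_m$. By Lemma \ref{lem-orbit} it is covered by $C(n)s^{m-k}$ balls of radius $2s$. So $Y_m$ is covered by $C(n,v,D)s^{-(N-4-m)}$ such balls. Since $S_Y=Y_3$ and $S_Y'=Y_4$, this proves (3) and the first assertion of (4).

(4) Let $H=G_y$ have dimension $3$. By Proposition \ref{prop-isotropy} we may move $y$ in its orbit so that $H^0=SU(2)$, which fixes $\R^{n-4}\subset\R^n$ pointwise.

Suppose first that $H=H^0$. Regard a frame $u$ at $p$ as a linear isometry $\R^n\to(T_pM_i,g_i')$. If $f_i(u)=Ha$ and $\xi\in\R^{n-4}$, put $V_{i,\xi}(p)=u(a^{-1}\xi)$. This is independent of the choices of $u$ and $a$. Its covariant derivative is the horizontal derivative of the function $u\mapsto a^{-1}\xi$, and so is bounded by $CL|\xi|$. By Proposition \ref{prop-flow}, $S_X$ is a Lipschitz $(n-4)$-manifold near $x$.

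The isotropy group of a point of $S_Y\cap U$ has dimension at least $3$ and is conjugate to a subgroup of $H$, hence to $H$. By \eqref{eq-product}, $(\pi,f)$ is a bi-Lipschitz homeomorphism from $S_Y\cap U$ onto $(S_X\cap B_\rho(x))\times H\backslash G$. So $S_Y$ is a Lipschitz manifold of dimension $(n-4)+(k-3)=N-7$ near $y$.

We reduce the general case to this one. The set $Q_i=f_i^{-1}(o)$ is a principal $H$-bundle over $B_i=B_\rho(x_i)$. Choose $u_i\in Q_i$ over $x_i$ with $u_i\to y$. Let $\hat B_i$ be the component of $Q_i/H^0$ containing $\hat x_i=[u_i]$. It is a finite cover of $B_i$. Pull back $g_i$ and $g_i'$ to it. The Ricci bound and the volume constant $\nu$ are preserved.

On $B_{\rho/2}(\hat x_i)$, the harmonic radius $\hat r_i$ of the cover is at most $Cr_i$. Otherwise Lemma \ref{lem-bubble} would give a bubble of $M_i$ at a scale far below $\hat r_i$. By lifting coordinate balls, this bubble would be locally isometric to the blow-up of $\hat B_i$ at that scale, which is flat. Hence \eqref{eq-smooth} is also preserved, with the same $\epsilon$. So the results above apply to the limit $\hat Y$ of $F\hat B_i$ near the limit $\hat y$ of the lifts $\hat u_i$ of $u_i$ to $\hat x_i$.

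The covering $F\hat B_i\to FB_i$ is a union of components of the pullback by $f_i$ of the covering $H^0\backslash G\to H\backslash G$. So $f_i$ lifts to an equivariant map $\hat f_i:F\hat B_i\to H^0\backslash G$ with $|d\hat f_i|\le L$, and distinct points in one fiber of the covering are at least $c/L$ apart. The covering is therefore isometric on a ball of fixed radius about $\hat u_i$, and $(\hat Y,\hat y)$ is locally isometric to $(Y,y)$. In particular $\hat y$ is singular. The limit of $\hat f_i$ shows that $G_{\hat y}\subset H^0$, so $G_{\hat y}=H^0$. The first case now applies to $\hat y$.

(5) This is contained in Lemma \ref{lem-regular}.
\end{proof}

For Claim \ref{clm-top} we use the following results from \cite[Chapters I, V, VI, XIII]{Bo}. If $Q\times\R^l$ is a topological manifold, then $Q$ is an integral cohomology manifold. Let a torus $T$ act on such a $Q$ with a fixed point $y$. Then near $y$ the fixed set $Q^T$ is a cohomology manifold of even codimension, and Borel's formula holds:
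\begin{equation}\label{eq-borel}
\dim Q-\dim Q^T=\sum_{T'}\left(\dim Q^{T'}-\dim Q^T\right).
\end{equation}
Here $T'$ runs over the subtori of codimension one, and all dimensions are taken at $y$.

\begin{proof}[Proof of Claim \ref{clm-top}]
Suppose that such an open set meets $S_Y$. It has dimension $N$, since $\pi^{-1}(R_X)$ is dense. Among its singular points, choose $y$ so that $H=G_y$ has minimal rank. Let $m=\dim H$, let $T$ be a maximal torus of $H$, and let $Q$ be the slice at $y$. For small $\rho$, the set $U$ is a manifold, so $Q$ is a cohomology manifold of dimension $N-(k-m)=n+m$.

If $\dim T=1$, then $m=3$. Every singular point of $Q$ is fixed by $H^0$, so $Q^T=Q\cap S_Y$. By (4), $Q^T\times\R^{k-3}$ is an $(N-7)$-manifold near $y$. Hence $Q^T$ has codimension $7$ in $Q$, which is odd. This is a contradiction.

Now let $\dim T\ge2$. The map $\pi:Q^T\to S_X$ has finite fibers, because a maximal torus has finitely many fixed points in each $H$-orbit. By Hurewicz's theorem such a map does not lower the dimension of compact sets. So $\dim Q^T\le n-4$, and the left side of \eqref{eq-borel} is at least $m+4$.

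Let $T'\subset T$ have codimension one, and let $Z$ be the identity component of its centralizer in $H$. Either $Z=T$, or $T'$ is the identity component of the kernel of a root and $T\backslash Z=S^2$. A point $z\in Q^{T'}$ is singular, so $G_z\subset H$ has full rank by the choice of $y$. Thus $z$ is fixed by a maximal torus of $Z$. It follows that the map
$$Q^T\times T\backslash Z\to Q^{T'},\qquad(z,Ta)\mapsto za,$$
is onto. It preserves the distance to $y$. If $Z\ne T$, then over the complement of $Q^Z\subset Q^T$ it is the quotient by the free action of the Weyl group of $Z$, that is, a double covering. In both cases $\dim Q^{T'}\le\dim Q^T+\dim(T\backslash Z)$. Summing over $T'$, the right side of \eqref{eq-borel} is at most $m-\dim T$. This is again a contradiction.
\end{proof}

\section{Examples}\label{sct-7}

\subsection{Optimality of the codimension}
\begin{proof}[Proof of Theorem \ref{thm-sharp}]
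(1) Take Ricci-flat K\"ahler metrics on the $K3$ surface that converge to $T^4/\{\pm1\}$ (see \cite{LS}), and multiply by a flat $T^{n-4}$. Then $S_X\ne\emptyset$ and $M_i$ has holonomy group $SU(2)$. A holonomy subbundle defines an equivariant map $FM_i\to SU(2)\backslash G$ that is constant along horizontal curves, and hence $1$-Lipschitz. Its limit shows that every isotropy group of $Y$ is conjugate to a subgroup of $SU(2)$. So $S_Y'=\emptyset$, and Theorem \ref{thm-main} (4) applies. Since $g_i$ is Einstein, $g_i'=g_i$ also satisfies \eqref{eq-smooth}, so the example covers both cases of Theorem \ref{thm-main}.

(2) We insert small round caps; compare \cite{QT}. Start with an $\epsilon/2$-smoothing $g_i''$, and choose a maximal family of disjoint balls of the form $B_{r_i(p)/10}(p)$. Every $q\in M_i$ is within $r_i(q)/4$ of a center $p$. In $g_i''$-normal coordinates $z$ at $p$, both $g_i''$ and the metric of constant curvature $r_i(p)^{-2}$ are Euclidean up to $O(|z|^2/r_i(p)^2)$. Use the latter on $|z|\le\delta r_i(p)$ and the former on $|z|\ge2\delta r_i(p)$, with a cut-off in between. For a small fixed $\delta$, the result $g_i'$ is an $\epsilon$-smoothing.

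Every $x\in S_X$ is a limit of centers $p_i$ with $r_i(p_i)\to0$. Each $a\in SO(n)$ is the holonomy of a loop of length $O(r_i(p_i))$ in the cap at $p_i$. Hence $SO(n)$ fixes $\pi^{-1}(x)$, which has at most two points. The measure bound follows from (F3).
\end{proof}

\subsection{A shrinking sphere of odd self-intersection}
For Theorem \ref{thm-nogo} we need small spheres over which the frame bundle is non-trivial. We glue Eguchi-Hanson spaces of opposite orientations into a Ricci-flat ALE orbifold. Opposite orientations were used on $T^4/\{\pm1\}$ by Brendle-Kapouleas \cite{BK}. In general the curvature at the orbifold point obstructs such a gluing, by Biquard \cite{Bi} and Ozuch \cite{Oz}. We choose an orbifold whose curvature vanishes at its singular points.

\begin{proposition}\label{prop-sphere}
For small $t>0$ there are closed $4$-manifolds $(M,g_t)$ that satisfy \eqref{eq-class} and contain a point of injectivity radius at least $c$, and piecewise smooth families of loops $\gamma_\sigma$, $\sigma\in[0,1]$, with the following properties. All constants are independent of $t$.
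\begin{enumerate}
\item $\gamma_0,\gamma_1$ are constant, and $w_2(TM)$ is non-zero on the resulting map $S^2\to M$.
\item Each $\gamma_\sigma$ is a geodesic polygon with $l$ sides and length at most $Ct$, and $|\partial_\sigma\gamma_\sigma|\le Ct$.
\item The initial vertices $\gamma_\sigma(0)$ run along a single geodesic.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the orbifold.} Let $W\to\R^3$ be the Gibbons-Hawking space \cite{GH} with metric
$$h=V\,|dx|^2+V^{-1}\theta^2,\qquad V=\sum_{p\in\{\pm e_1,\pm e_2,\pm e_3\}}\frac1{2|x-p|},\qquad d\theta=*dV.$$
It is complete and Ricci-flat. Near $0$ the function $V$ is harmonic, even and invariant under the octahedral group, so $V=3+O(|x|^4)$. In the radial gauge, $\theta=d\tau+O(|x|^4)$ with $\tau\in\R/2\pi\mathbb Z$.

The map $x\mapsto-x$ reverses $*dV$. So it lifts to an isometric involution $\iota$ with $\iota^*\theta=-\theta$, given near $x=0$ by $(x,\tau)\mapsto(-x,-\tau)$. Its fixed points are $q_+=(0,0)$ and $q_-=(0,\pi)$. Near $q_\pm$ use the coordinates
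$$w_1=\frac{\tau-\tau(q_\pm)}{\sqrt3}+\mathrm i\sqrt3\,x_1,\qquad w_2=\sqrt3\,(x_2\pm\mathrm ix_3).$$
These two charts have opposite orientations. In each, $\iota(w)=-w$ and $h=g_E+O(|w|^4)$.

\emph{Step 2: the gluing.} The Eguchi-Hanson metric of scale $s$ on $(\mathbb C^2\setminus0)/\{\pm1\}$ is $(1+s^4|w|^{-4})^{-1/2}g_E$ on the complex line through $w$, and $(1+s^4|w|^{-4})^{1/2}g_E$ on its orthogonal complement. Its completion is the bundle $\mathcal O(-2)\to\mathbb CP^1$, in which the complex lines become the fibers. At both $q_\pm$, use this metric on $|w|\le\sqrt s$ and $h$ on $|w|\ge2\sqrt s$, with a radial cut-off in between. Call the resulting manifold $(W_s,h_s)$. On the gluing annuli, the $j$-th derivatives of $h_s-g_E$ are $O(s^{2-j/2})$, so $|\Rm|\le Cs$ there. Elsewhere $h_s$ is Ricci-flat.

Take $s=t^2$. Then $t^2h_s$ has uniformly bounded Ricci curvature. Since $V=3/|x|+O(|x|^{-3})$ at infinity, the end of $W/\iota$ is asymptotic to a flat cone $\R^4/\Gamma$, with $\Gamma$ acting freely on $S^3$. On the annulus of radii $1$ and $2$ in this cone, $t^2h_s$ converges smoothly to the flat metric. There we interpolate to a cylindrical metric by a fixed cut-off, and take the double. After a fixed rescaling we obtain $(M,g_t)$. The cylindrical part gives the lower bounds on volume and injectivity radius.

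\emph{Step 3: the sphere.} The preimage $E\subset W$ of the segment $[-e_1,e_1]$ is an embedded sphere of self-intersection $-2$ for the hyperk\"ahler orientation. The involution acts on $E$ as a half-turn with poles $q_\pm$, and $E=\{w_2=0\}$ near the poles. So $E/\iota$ closes up to an embedded sphere $E'\subset W_s$.

Choose a generic $\iota$-equivariant normal field on $E$ that is given by $w_2=w_1$ near both poles. Its indices at the poles are $+1$ and $-1$, because the charts have opposite orientations. The other zeros have total index $-2$ and are paired by $\iota$. The field descends to $E'$, and it has no zeros at the two added points, since distinct complex lines become disjoint fibers of $\mathcal O(-2)$. Hence $E'\cdot E'=-1$, and $w_2(TM)[E']\ne0$.

\emph{Step 4: the loops.} We work with $h_s$ and rescale at the end. Fix a sweepout of $E/\iota$ by loops that are the circles $|w_1|=\mathrm{const}$ near the poles, with initial points on the arc $\{x=0\}$ from $q_+$ to $q_-$. It gives a sweepout of $E'$.

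The half-turns about the three coordinate axes of $\R^3$ act near this arc by isometries of $h$ fixing $\tau$. In the charts they send $w$ to $(w_1,-w_2)$ and $(\bar w_1,\pm\bar w_2)$, so they also preserve $h_s$. The arc is locally their common fixed set, and so it is a geodesic of $h_s$.

Let $\varrho=\max(s,|w|)$ in the two charts and $\varrho=1$ elsewhere. Along $E'$, the metric $h_s$ has curvature at most $C\varrho^{-2}$ on balls of radius $c\varrho$, and injectivity radius at least $c\varrho$. On $\{w_2=0\}$ we have $h_s\le Cg_E$. So each loop has speed at most $C\varrho$, and the variation field is bounded by $C$. Divide the parameter circle into $l$ equal arcs, where $l$ is large and independent of $s$, and replace each arc by the minimal geodesic with the same endpoints. This does not change the homotopy class. The new variation fields are Jacobi fields along geodesics much shorter than $c\varrho$, so they are still bounded. Rescaling by $t^2$ gives (1)--(3).
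\end{proof}

\subsection{Failure of a uniform lower Ricci bound}
\begin{proof}[Proof of Theorem \ref{thm-nogo}]
Let $M_i$ be the product of $(M,g_{t_i})$, $t_i\to0$, with a flat $T^{n-4}$. We may assume $K\ge0$. The $\hat g_i$-orthogonal complement of the fibers is a principal connection. Let $\Omega$ be its curvature and $A$ the O'Neill tensor. For $u\in FM_i$, let $h_u$ be the inner product that $\hat g_i$ induces on $\mathfrak o(n)$. Then $|\Omega(v_1,v_2)|_{h_u}=2|A_{v_1}v_2|$ for horizontal $v_1,v_2$.

Along a unit speed horizontal geodesic $\beta:\R\to FM_i$, put $S=\frac12h^{-1}\dot h$, which is self-adjoint for $h$. O'Neill's formula \cite[9.36]{Be} reads
$$(\tr S)'+\tr S^2+2|A_{\dot\beta}|^2=\Ric_{g_i}(\pi_{i*}\dot\beta,\pi_{i*}\dot\beta)-\Ric_{\hat g_i}(\dot\beta,\dot\beta)\le K',$$
where $K'=K+n-1$. In particular $(\tr S)'\le K'-(\tr S)^2/k$ on all of $\R$, which forces $|\tr S|\le\sqrt{kK'}$. So on any interval of bounded length,
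\begin{equation}\label{eq-riccati}
\int\left(\tr S^2+2|A_{\dot\beta}|^2\right)\le C.
\end{equation}
Hence $h$ changes by a bounded factor along the horizontal lift of any broken geodesic of bounded length with a bounded number of sides.

Let $u(\sigma)$ be a horizontal lift of $\sigma\mapsto\gamma_\sigma(0)$. Let $\bar\gamma_\sigma(\lambda)$, $\lambda\in[0,1]$, be the horizontal lift of $\gamma_\sigma$ that starts at $u(\sigma)$, and write $\bar\gamma_\sigma(1)=u(\sigma)a(\sigma)$. The loop $a$ in $SO(n)$ is the clutching function of the bundle over $S^2$. It is non-contractible by Proposition \ref{prop-sphere} (1). The structure equation gives
$$a^{-1}\partial_\sigma a=\int_0^1\Omega(\partial_\lambda\bar\gamma_\sigma,\partial_\sigma\bar\gamma_\sigma)\,d\lambda.$$
By Proposition \ref{prop-sphere} (2) and (3), the inner products $h$ along $\bar\gamma_\sigma$ are uniformly comparable to $h_{u(0)a(\sigma)}$. By \eqref{eq-riccati} and Cauchy-Schwarz, the integral of $|A_{\dot\beta}|$ over each side is at most $Ct_i^{1/2}$. Since $|\partial_\sigma\gamma_\sigma|\le Ct_i$, the loop $u(0)a(\sigma)$ has length at most $Ct_i^{3/2}$.

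Transport this loop horizontally over minimal geodesics of $M_i$, and translate it by $O(n)$. We find that through every point of $FM_i$ there is a loop of length at most $\ell_i=Ct_i^{3/2}$ that lies in a fiber and is non-contractible in that fiber.

We finish with a covering argument in the style of Anderson \cite{An2}. Let $p_i\in M_i$ have injectivity radius at least $\rho$, for a fixed $\rho>0$. Suppose that the theorem fails. By Bishop-Gromov and $\diam M_i\le D$, along a subsequence there are $u_i$ over $p_i$ with $\Vol B_1(u_i)\ge c$. The component of $\pi_i^{-1}(B_\rho(p_i))$ containing $u_i$ has the double cover $B_\rho(p_i)\times\operatorname{Spin}(n)$, whose deck transformation moves every point by at most $\ell_i$.

For $u\in B_{\rho/2}(u_i)$ and $s<\rho/4$, the preimage of $B_s(u)$ therefore lies in a relatively compact ball of radius $s+\ell_i$. By Bishop's inequality, $2\Vol B_s(u)$ is at most the volume of an $(s+\ell_i)$-ball in the $N$-dimensional space form with $\Ric=-K$. By volume convergence, the non-collapsed limit of $(FM_i,\hat g_i,u_i)$ has density at most $1/2$ on an open ball. This contradicts (F1).
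\end{proof}

\end{document}
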